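\documentclass[aps,reprint,amsmath,amssymb,nofootinbib]{revtex4-2}
\usepackage{hyperref}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\dl}{d\log}
\newcommand{\II}{\mathrm{I}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Integrating the twelve-point elliptic double box using Stokes' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The symbol of the twelve-point two-loop double-box integral is known, but it has remained open whether the integral itself can be written in terms of elliptic multiple polylogarithms (eMPLs). In this letter, we show that it can. We give the result explicitly, with all contours and integration constants, for generic Euclidean points and for arbitrary masses on the three outer propagators of one loop. We obtain it by writing the double box as an integral over a spherical triangle and applying Stokes' theorem in stereographic coordinates, after which the elliptic curve is the only square root that depends on the integration variable. The same method shows that the twelve-point ladders at all loop orders, as well as the general pentabox and double pentagon, evaluate to eMPLs.
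\end{abstract}

\maketitle

\section{Introduction}

Analytic results in perturbative Quantum Field Theory rest on knowing which special functions a Feynman integral evaluates to.

In many cases, the answer is multiple polylogarithms (MPLs), whose identities are controlled by the symbol \cite{GSVV}. The next class consists of elliptic multiple polylogarithms (eMPLs) \cite{BL,BDDT}. These have a symbol too \cite{BDDPT}, and they can now be evaluated numerically at arbitrary arguments \cite{GiNaC}. Whether an integral belongs to either class cannot be read off from its leading singularities, however \cite{BD}. It is usually established by direct integration, where square roots are the main obstruction.

The four-dimensional double box is the standard test case. Its ten-point version was reduced to a one-fold integral in ref.~\cite{BMSHW} and evaluated in eMPLs in ref.~\cite{KWZ}. This was extended to ten-point ladders in ref.~\cite{ladders}, with the required linear reducibility checked through six loops. Less is known in the fully off-shell, twelve-point case. Morales, Spiering, Wilhelm, Yang and Zhang \cite{MSWYZ} bootstrapped its symbol, assuming an alphabet from Schubert analysis and the symbol-prime structure of ref.~\cite{WZ}. He and Tang \cite{HT} derived this symbol directly, up to the terms ending in the modular parameter $\tau$, and found the last entries for massive outer propagators. Spiering, Wilhelm and Zhang \cite{SWZ} then gave one-fold integrals and symbols for the pentabox and the double pentagon, which together with the double box span the planar two-loop amplitudes of $\mathcal N=4$ super-Yang-Mills theory \cite{BT}. They left open whether any of the three integrals evaluates to eMPLs. In Feynman parameters, square roots already appear at the second integration \cite{thesis}.

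In this letter, we answer this question affirmatively for all three integrals. Concretely, we calculate the twelve-point double box as a function, without any assumption on its symbol; the result is eq.~\eqref{eq:result}. We then extend the argument to the twelve-point ladders at every loop order, the pentabox and the double pentagon.

\section{Setup}
\label{sec:setup}

For generic dual points $x_1,\dots,x_6\in\mathbb R^4$, we study
\begin{equation}\label{eq:db}
I_{\rm db}=\int\frac{d^4x_0\,d^4x_{0'}\,\pi^{-4}}{\prod_{i}(x_{i0}^2+m_i^2)\;x_{00'}^2\prod_{j}x_{j0'}^2}\,,
\end{equation}
where $x_{ab}^2=(x_a-x_b)^2$. Throughout, $i\in\{1,2,3\}$ and $j,k\in\{4,5,6\}$. The integral of ref.~\cite{MSWYZ} is $\pi^4x_{14}^2x_{25}^2x_{36}^2I_{\rm db}$ at $m_i=0$. It is a one-fold integral of the six-dimensional hexagon \cite{PSV,NPSV}, but the hexagon contains the square roots of fifteen four-point Gram determinants besides the elliptic one. We therefore start from a different representation.

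We split $x=(\xi,\vec\eta)\in\mathbb R\oplus\mathbb R^3$ and use the embedding formalism \cite{SD}. A point $x$ with mass $m$ becomes the vector
\begin{equation}
X=(p,q,r,\vec\eta)=(1,\xi,x^2+m^2,\vec\eta)\,.
\end{equation}
The bilinear form is defined by
\begin{equation}
H(Y)\equiv\tfrac12(Y,Y)=pr-q^2-\vec\eta^{\,2}\,,
\end{equation}
so that $(X,X')=(x-x')^2+m^2+m'^2$. We call a real vector \emph{forward} if $H>0$ and $p>0$.

Let $\G=\det(X_a,X_b)$ be the six-point Gram determinant. Since $\sqrt{-\G}\,I_{\rm db}$ is conformally invariant, we may place the last three points on a line, $x_j=(b_j,\vec0)$ with $b_4<b_5<b_6$. Taking a Schur complement then gives $\G=-16\,\bb^2\delta^2$, where
\begin{equation}
\bb=\prod_{j<k}(b_k-b_j)\,,\qquad \delta=|\det(\vec\eta_1,\vec\eta_2,\vec\eta_3)|\,.
\end{equation}

Combining the first three propagators into $Y=\sum_i\alpha_iX_i$ with projective Feynman parameters, we have
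\begin{equation}\label{eq:K}
I_{\rm db}=\int[d^2\alpha]\,K(Y)\,,\quad
K=\int\frac{d^4x_0}{\pi^2}\frac{2\,\phi(x_0)}{(Y,X_0)^3}\,,
\end{equation}
where $\phi$ is the four-mass box given by the $x_{0'}$ integral. If we integrate over $x_0$ first, we instead find $1/H$ times a one-loop box with propagators $Y,X_4,X_5,X_6$. Such a box equals $4V/\sqrt{|\det|}$, where $V$ is the volume of the hyperbolic tetrahedron with these vertices and $\det$ is their Gram determinant \cite{DD}. Here $\det=-4\bb^2\eta^2$ with $\eta=|\vec\eta(Y)|$, and thus
\begin{equation}\label{eq:KV}
K=\frac{2V}{\bb\,\eta H}\,.
\end{equation}

The volume is best described in terms of
\begin{equation}
M(b,b')=p\,bb'-q(b+b')+r+\ii\eta(b'-b)
\end{equation}
and $M_{jk}=M(b_j,b_k)$. These satisfy $M_{jj}=(Y,X_j)$ and
\begin{equation}\label{eq:det}
M_{jj}M_{kk}-M_{jk}M_{kj}=(b_j-b_k)^2H\,.
\end{equation}
As we show in App.~\ref{app:volume}, the Schl\"afli formula for $\Phi=4\ii V$ reads
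\begin{align}
d\Phi&=\sum_{j\ne k}\varepsilon_{jk}L_{jk}\,\dl M_{jk}\,,\label{eq:dPhi}\\
L_{jk}&=\log\frac{M_{jj}M_{kk}}{(b_j-b_k)^2H}\,,\label{eq:L}
\end{align}
with $\varepsilon_{jk}$ antisymmetric and $\varepsilon_{45}=\varepsilon_{56}=\varepsilon_{64}=1$. It integrates to the classical expression \cite{Vinberg}
\begin{multline}\label{eq:Phi}
\Phi=\ii\im\Big[\sum_a\Li_2(\mu_a)-\sum_{a<b}\Li_2(\mu_a\mu_b)\\+\Li_2(\mu_1\mu_2\mu_3)\Big],
\end{multline}
where the $\mu_a$ are the three ratios $M_{jk}/M_{kj}$ with $\varepsilon_{jk}=1$.

\section{Removing the square roots via Stokes' theorem}
\label{sec:stokes}

We now bring eq.~\eqref{eq:K} into a form in which only the last integration involves a square root, i.e.\ a linearly reducible form in the sense of ref.~\cite{HM}.

\paragraph{A triangle on the sphere.}
Since $\delta\neq0$, the three components of $\vec\eta(Y)$ are linear coordinates on the span of the $X_i$. We fix the projective scale by $\eta=1$. Then $[d^2\alpha]$ becomes $d\Omega/\delta$, with $d\Omega$ the area element of the unit sphere, and the integration region becomes the spherical triangle $T$ with corners $\vec\eta_i/|\vec\eta_i|$.

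Next, we introduce the stereographic coordinate $u$ and rescale $Y$ such that
\begin{equation}\label{eq:uv}
\vec\eta=\big(u+v,\,\ii v-\ii u,\,1-uv\big)\,,\qquad\eta=1+uv\,.
\end{equation}
The real sphere is $v=\bar u$, and $d\Omega=2\ii\,du\wedge d\bar u/\eta^2$. Equations \eqref{eq:K} and \eqref{eq:KV} turn into
\begin{equation}\label{eq:sphere}
I_{\rm db}=\frac4{\sqrt{-\G}}\int_T\frac{du\wedge d\bar u}{H}\,\Phi\,.
\end{equation}

The point of these coordinates is that $\eta$, the $\alpha_i$ and all nine $M_{jk}$ are \emph{linear in $u$ and linear in $v$}. The only other letter in eq.~\eqref{eq:dPhi} is $H$, which is quadratic in each variable and is also the pole of the measure. In particular, each edge $e$ of $T$ is given by some $\alpha_i=0$, and hence by a M\"obius function $v=v_e(u)$.

\paragraph{From the triangle to its boundary.}
To use this linearity, we have to integrate over $v$ at fixed $u$, which takes us off the real sphere. Stokes' theorem has been used in this way for double cuts \cite{Mastrolia} and for graphical functions \cite{Schnetz}. In our case the region has a boundary, and we need a single-valued primitive on it.

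Let $\mathcal D$ be the set of directions of forward vectors in the span of the $X_i$. It is convex and contains $T$, except for the corners with $m_i=0$. It lies in the hemisphere $p>0$, which we rotate to $|u|<1$. In App.~\ref{app:tube}, we prove that $\Phi/H$ and $L_{jk}$ are holomorphic in $(u,v)$ whenever $u,\bar v\in\mathcal D$. Therefore, for any fixed $v_*$ with $\bar v_*\in\mathcal D$, so is
\begin{equation}\label{eq:F}
F(u,v)=\int_v^{v_*}dv'\,\frac{\Phi(u,v')}{H(u,v')}\,.
\end{equation}
The two-form in eq.~\eqref{eq:sphere} is $d(F\,du)$. Moreover, $F$ grows at most logarithmically at the corners, see again App.~\ref{app:tube}, so Stokes' theorem applies on all of $T$.

Let us write $H=H_2(u)(v-v_+)(v-v_-)$ and set
\begin{equation}\label{eq:s}
y=H_2\,(v_+-v_-)\,,\quad s=\frac{(v-v_+)(v_*-v_-)}{(v-v_-)(v_*-v_+)}\,.
\end{equation}
Then $dv/H=\dl s/y$ at fixed $u$, and we arrive at
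\begin{equation}\label{eq:onefold}
I_{\rm db}=\frac4{\sqrt{-\G}}\oint_{\partial T}\frac{du}y\,W\,,\qquad W=\int_\sigma^1\Phi\,\frac{ds}s\,.
\end{equation}
Here $\partial T$ is traversed counterclockwise in the $u$-plane, and $\sigma=s(v_e(u))$ on the edge $e$.

\paragraph{The elliptic curve.}
The discriminant $y^2$ is a quartic polynomial in $u$. It defines an elliptic curve $E$, which is isomorphic to the curve $H(u,v)=0$. Regarding $H$ as a quadratic form in $\vec\eta$, the latter is the intersection of the quadrics $H=0$ and $\vec\eta^{\,2}=\eta^2$ in $\mathbb P^3$. Such an intersection is isomorphic to the double cover of its pencil of quadrics, branched at the singular members:
\begin{equation}
\tilde y^2=\det{}_{3\times3}\big[(t-1)H-\vec\eta^{\,2}\big]\,.
\end{equation}
By a Schur complement, the right-hand side is proportional to $\G$ with all $(X_i,X_{i'})$ multiplied by $t$. Hence, $E$ is the cubic curve of ref.~\cite{MSWYZ}, where $t$ rescales the cross ratio $\chi_{14}$.

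\section{Integration and Results}
\label{sec:results}

Let us first calculate $W$. We denote by $s_{jk}$ the value of $s$ at which $M_{jk}$ vanishes, and by $M^+_{jk}$ the value of $M_{jk}$ at $v=v_+$. Like $\sigma$, these are rational functions of $u$ and $y$. Comparing zeros and poles in $s$, we find
\begin{equation}\label{eq:fibre}
\begin{aligned}
M_{jk}&\propto M^+_{jk}\,(1-s/s_{jk})\,,\\
e^{L_{jk}}&=\frac{(s-s_{jj})(s-s_{kk})}{c_{jk}\,s}\,.
\end{aligned}
\end{equation}
The factor omitted in the first line is independent of $j,k$ and drops out of eq.~\eqref{eq:dPhi}. By eq.~\eqref{eq:det}, $e^{L_{jk}}=1$ at $s=s_{jk}$, which fixes
\begin{equation}\label{eq:c}
c_{jk}=(s_{jk}-s_{jj})(s_{jk}-s_{kk})/s_{jk}\,.
\end{equation}

Let $\II(a_1,\dots,a_n)$ be the iterated integral of the forms $ds/(s-a_l)$ from $\sigma$ to $1$, with $a_1$ innermost. The path is the image of any path from $\bar u$ to $v_*$ that has $\bar v\in\mathcal D$ and avoids the zeros of the $M_{jk}$. Integrating eq.~\eqref{eq:dPhi} along it gives the compact formula
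\begin{equation}\label{eq:W}
W=\Phi\,\II(0)+\sum_{j\ne k}\varepsilon_{jk}\,\mathcal L_{jk}(s_{jk},0)\,,
\end{equation}
where
\begin{equation}\label{eq:calL}
\mathcal L_{jk}(\vec a)=L_{jk}\II(\vec a)+\II(s_{jj},\vec a)+\II(s_{kk},\vec a)-\II(0,\vec a)\,.
\end{equation}
From here on, $\Phi$ and $L_{jk}$ outside of integrals are evaluated on the edge, where they are given by eqs.~\eqref{eq:Phi} and \eqref{eq:L}.

It remains to write $W$ as an iterated integral on $E$. We use the standard rule for differentiating one-fold integrals \cite{CHH}. Let $\F_c[G]=\int_\sigma^1G\,ds/(s-s_c)$, and suppose that
\begin{equation}\label{eq:dG}
dG=\sum_aG_a\,\dl(s-s_a)+\sum_fG_f\,\dl f\,,
\end{equation}
with $s_a$ and $f$ rational functions on $E$. Shifting $s$ by $s_c$, differentiating and taking partial fractions yields
\begin{multline}\label{eq:rule}
d\F_c[G]=\big[G\,\dl(s-s_c)\big]_{s=\sigma}^{s=1}+\sum_f\F_c[G_f]\,\dl f\\
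+\sum_{a\ne c}\big(\F_c[G_a]-\F_a[G_a]\big)\,\dl(s_c-s_a)\,.
\end{multline}

We apply this rule with eq.~\eqref{eq:fibre} to $W$ and to
\begin{equation}\label{eq:AB}
\begin{aligned}
A_{jk}&=\mathcal L_{jk}(s_{jk})\,,&B_{jk}&=\mathcal L_{jk}(0)\,,\\
\lambda_j&=\II(s_{jj})\,,&\lambda_0&=\II(0)\,,
\end{aligned}
\end{equation}
where $A_{jk}$ and $B_{jk}$ are the integrals of $L_{jk}$ against $ds/(s-s_{jk})$ and $ds/s$. The result is
\begin{subequations}\label{eq:system}
\begin{align}
dW={}&\sum_{j\ne k}\varepsilon_{jk}\big(B_{jk}\,\dl M^+_{jk}-A_{jk}\,\dl s_{jk}\big)\nonumber\\
&-\Phi\,\dl\sigma\,,\\
dA_{jk}={}&\lambda_0\,\dl\frac{s_{jk}}{1-s_{jk}}-L_{jk}\,\dl\frac{\sigma-s_{jk}}{1-s_{jk}}\nonumber\\
&-\sum_{l\in\{j,k\}}\lambda_l\,\dl\frac{s_{ll}-s_{jk}}{1-s_{jk}}\,,\\
dB_{jk}={}&\lambda_0\,\dl\frac{s_{jj}s_{kk}}{c_{jk}}-L_{jk}\,\dl\sigma\nonumber\\
&-\sum_{l\in\{j,k\}}\lambda_l\,\dl s_{ll}\,,\\
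d\lambda_j={}&\dl\frac{1-s_{jj}}{\sigma-s_{jj}}\,,\qquad d\lambda_0=-\dl\sigma\,.
\end{align}
\end{subequations}
In $dA_{jk}$, we used that the value of $L_{jk}$ at $s=1$ is $L_{jk}+\lambda_j+\lambda_k-\lambda_0$, and that the coefficient of $\II(s_{jk})$ vanishes by eq.~\eqref{eq:c}. Together with eqs.~\eqref{eq:dPhi} and \eqref{eq:L}, this is a closed triangular system for the vector
\begin{equation}
\vec J=(1,\lambda_0,\lambda_j,L_{jk},\Phi,A_{jk},B_{jk},W)\,,
\end{equation}
and all its letters are rational functions on $E$.

To solve it, we pick a generic point $u_e$ on each edge and a sign of $y(u_e)$. We map $E$ to the torus $\mathbb C/(\mathbb Z+\tau\mathbb Z)$ via
\begin{equation}
w=\frac1{\omega_1}\int_{u_e}^u\frac{du'}{y}\,,
\end{equation}
where $\omega_1$ and $\tau\omega_1$ are the periods of $du/y$. By Abel's theorem, the zeros and poles $w_a$ of a letter $f$, counted with signs $n_a=\pm1$ and with multiplicity, can be lifted to $\mathbb C$ such that $\sum_an_aw_a=0$. Then $f\propto\prod_a\theta_1(w-w_a)^{n_a}$, and the system takes the form
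\begin{equation}
d\vec J=\sum_ag^{(1)}(w-w_a)\,dw\;\mathsf R_a\vec J\,,
\end{equation}
with $g^{(1)}=\partial_w\log\theta_1$. The integer matrix $\mathsf R_a$ is obtained from the system by replacing each $\dl f$ by the order of $f$ assigned to the lift $w_a$. Since every differential lowers the weight by one, any product of four $\mathsf R_a$ vanishes.

The eMPLs are defined by \cite{BL,BDDT}
\begin{multline}
\tilde\Gamma\big(\begin{smallmatrix}n_1&\dots&n_l\\w_1&\dots&w_l\end{smallmatrix};w\big)\\
=\int_0^wdw'g^{(n_1)}(w'-w_1)\,\tilde\Gamma\big(\begin{smallmatrix}n_2&\dots&n_l\\w_2&\dots&w_l\end{smallmatrix};w'\big)\,,
\end{multline}
with $g^{(0)}=1$ and $\tilde\Gamma(;w)=1$. Iterating the system and inserting $W$ into eq.~\eqref{eq:onefold}, we obtain our main result:
\begin{multline}\label{eq:result}
I_{\rm db}=\frac{4\omega_1}{\sqrt{-\G}}\sum_{e}\sum_{n=0}^3\sum_{a_1,\dots,a_n}\big(\mathsf R_{a_1}\!\cdots\mathsf R_{a_n}\vec J(u_e)\big)_W\\
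\times\tilde\Gamma\big(\begin{smallmatrix}0&1&\dots&1\\0&w_{a_1}&\dots&w_{a_n}\end{smallmatrix};w\big)\Big|_{w=w_e^-}^{w=w_e^+}\,.
\end{multline}
The subscript $W$ selects the last component, $w_e^-$ and $w_e^+$ are the images of the start and end of the edge, and the path is the image of the edge. The constants $\vec J(u_e)$ are MPLs with algebraic arguments, given by eqs.~\eqref{eq:L}, \eqref{eq:Phi}, \eqref{eq:W} and \eqref{eq:AB}.

Each term in eq.~\eqref{eq:result} converges, also for $m_i=0$. In that case the end points are among the $w_a$, but the inner integrals diverge only logarithmically and the last kernel is $dw$. If some $w_a$ lies in the interior of an edge, the path may pass it on either side, because $W/y=F(u,v_e(u))$ is holomorphic there. By construction, the sum does not depend on $v_*$ and $u_e$. Since the total differential of $\tilde\Gamma$ is known \cite{BDDPT}, eq.~\eqref{eq:result} also fixes the part of the symbol ending in $\tau$, which ref.~\cite{MSWYZ} determined only up to an unspecified contour.

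\begin{table}[t]
\begin{tabular}{l|l|c}
Intersection&Gram determinant of&Number\\\hline
$\alpha_i=H=0$&$x_{i'},x_4,x_5,x_6$&3\\
$M_{jj}=H=0$&$x_1,x_2,x_3,x_j$&3\\
$\alpha_i=M_{jk}=0$&$x_{i'},x_{i''},x_j,x_k$&9
\end{tabular}
\caption{Marked points that contain the fifteen four-mass-box square roots at $m_i=0$. Here $\{i,i',i''\}=\{1,2,3\}$ and $j\neq k$.}
\label{tab:roots}
\end{table}

\paragraph{Fate of the square roots.}
The marked points $w_a$ lie over the branch points of $y$ and over the intersections of the curves $\alpha_i=0$, $M_{jk}=0$, $H=0$ and $v=v_*$. This is where the fifteen box roots reappear, see Tab.~\ref{tab:roots}. For instance, $M_{jk}M_{kj}$ is proportional to the Gram determinant of $Y,X_j,X_k$ by eq.~\eqref{eq:det}. On the edge $\alpha_i=0$, this is a quadratic form whose discriminant is proportional to the Gram determinant of $X_{i'},X_{i''},X_j,X_k$. The roots thus enter the arguments of the eMPLs, but they do not depend on the integration variable.

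\paragraph{Ladders at all loop orders.}
Little of the above depends on the precise form of $\Phi$. Let $G$ be any MPL of weight $n$ whose letters are $H$ and polynomials of degree at most one in $v$. Its differential has the form \eqref{eq:dG}. By induction on $n$, eq.~\eqref{eq:rule} then shows that \emph{$\int_\sigma^1G\,ds/s$ is an iterated integral on $E$ of length at most $n+1$}.

As a first application, let $I_{\ell,\ell'}$ be the massless twelve-point ladder whose dual graph is a chain of $\ell+\ell'$ integration points from $x_2$ to $x_5$. The first $\ell$ points are attached to $x_1,x_3$ and the others to $x_4,x_6$. We include the numerator $(x_{13}^2)^{\ell-1}(x_{46}^2)^{\ell'-1}$, so that $I_{1,1}=I_{\rm db}$. In App.~\ref{app:ladders}, we prove that
\begin{equation}\label{eq:ladder}
I_{\ell,\ell'}=\frac4{\sqrt{-\G}}\int_T\frac{du\wedge d\bar u}H\,\varrho_\ell\,\Phi_{\ell'}\,,
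\end{equation}
where $\varrho_\ell$ and $\Phi_{\ell'}$ are MPLs of the required type, of weights at most $2\ell-2$ and $2\ell'$. Consequently, $I_{\ell,\ell'}$ is a combination of eMPLs of length at most $2(\ell+\ell')$ on the same curve $E$, for all $\ell$ and $\ell'$.

\paragraph{Pentabox and double pentagon.}
Adding a point $x_7$ and a real numerator $(N,X_{0'})$ to the second loop of eq.~\eqref{eq:db} gives the pentabox. For $m_i=0$, we show in App.~\ref{app:penta} that
\begin{multline}\label{eq:pb}
I_{\rm pb}=\sum_{l=4}^7\frac4{\sqrt{-\G_l}}\re\oint_{\partial T}f_l(u)\frac{du}y\,W\\
+\mathrm{Box}_{4567}\,\re\int\frac{[d^2\alpha]\,(N,Z)}{H\,(Y,Z)}\,.
\end{multline}
In the $l$-th term, $\G_l$, $T$, $y$ and $W$ belong to the double box without $x_l$, and $f_l$ is the rational function \eqref{eq:f}. If it has a pole in $T$, we choose $\bar v_*$ at that pole. As $f_l\,du/y$ has only simple poles, it is a combination of $dw$ and $g^{(1)}$ kernels, and the first line consists of eMPLs. In the second line, $\mathrm{Box}_{4567}$ is the scalar one-loop box and $Z$ is a null vector orthogonal to $X_4,\dots,X_7$. Both denominators are linear in each $\alpha_i$, so this integral gives dilogarithms.

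The double pentagon has a further point and numerator in the first loop. We show in the same appendix that it is a finite combination of MPLs and of eMPLs on its sixteen double-box curves.

\section{Conclusion and Outlook}

In this letter, we have evaluated the twelve-point double box in terms of eMPLs. The calculation needed two ingredients: coordinates in which all letters except the elliptic curve are linear, and a complex domain in which Stokes' theorem can be applied to them. With the same ingredients, we have shown that the twelve-point ladders and the three generic planar two-loop integrals of ref.~\cite{SWZ} require no functions beyond eMPLs.

The results differ in how explicit they are. The double box and the pentabox are fully determined for real Euclidean points, and other regions require analytic continuation. For the ladders, we have not calculated the numerical constants in $\Phi_{\ell'}$. For the double pentagon, the contours are defined only through analytic continuation. All derivations are analytic: we have neither evaluated eq.~\eqref{eq:result} numerically nor compared its symbol term by term with that of ref.~\cite{MSWYZ}.

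It would be useful to find a form of eq.~\eqref{eq:result} in which the auxiliary points $v_*$ and $u_e$ cancel explicitly. Masses in both loops are not covered, since the tetrahedron then has several finite vertices, which bring in new square roots. Finally, one may hope that similar coordinates simplify the Calabi-Yau traintracks \cite{CHT}.

\appendix

\section{Differential of the volume}
\label{app:volume}

In this appendix, we derive eq.~\eqref{eq:dPhi}. We set $p=1$ and use the upper half-space model, in which $Y$ is the point at height $\sqrt H$ above $q+\ii\eta$, and the ideal vertices $b_j$ lie on the real axis. The face through $Y,b_j,b_k$ is a hemisphere centred at $\frac12(b_j+b_k)+\ii\re M_{jk}/(2\eta)$. The interior dihedral angles between these hemispheres and the vertical face are therefore
\begin{equation}
\begin{gathered}
\theta_{45}=\arg M_{45}\,,\qquad\theta_{56}=\arg M_{56}\,,\\
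\theta_{64}=\pi+\arg M_{64}\,.
\end{gathered}
\end{equation}

The Schl\"afli formula states that $dV=-\frac12\sum(\text{length})\,d(\text{angle})$, summed over the six edges. At ideal vertices, lengths are measured from arbitrary horospheres \cite{Milnor}. For horospheres of unit diameter, the edge $b_jb_k$ has length $\log(b_j-b_k)^2$ and the edge $Yb_j$ has length $\log(M_{jj}/\sqrt H)$. The three angles at an ideal vertex add up to $\pi$, which eliminates the angles at the edges $Yb_j$. This leaves
\begin{equation}
dV=\tfrac12\big(L_{45}\,d\theta_{45}+L_{56}\,d\theta_{56}+L_{64}\,d\theta_{64}\big)\,,
\end{equation}
and eq.~\eqref{eq:dPhi} follows from $e^{2\ii\theta_{jk}}=M_{jk}/M_{kj}$.

The expression \eqref{eq:Phi} vanishes at $\eta=0$ and has the same differential. This follows from
\begin{equation}\label{eq:ids}
\begin{aligned}
M_{45}M_{56}-M_{54}M_{65}&=2\ii\eta\,(b_6-b_4)M_{55}\,,\\
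\im(M_{45}M_{56}M_{64})&=-\bb\,\eta H\,,
\end{aligned}
\end{equation}
and the cyclic images of the first identity.

\section{Holomorphy and behaviour at the corners}
\label{app:tube}

In this appendix, we justify the use of Stokes' theorem. Let $\vec n_1$ and $\vec n_2$ be the real unit vectors with stereographic coordinates $u$ and $\bar v$. Then
\begin{equation}\label{eq:mid}
\frac{\vec\eta(u,v)}{\eta(u,v)}=\frac{\vec n_1+\vec n_2+\ii\,\vec n_1\times\vec n_2}{1+\vec n_1\cdot\vec n_2}\,.
\end{equation}
Both sides are covariant under rotations, so it suffices to check this for real $u=-v$, where it is immediate. If $u,\bar v\in\mathcal D$, the denominator is positive, and $\vec n_1+\vec n_2$ points into $\mathcal D$ by convexity. Hence,
\begin{equation}
\hat Y\equiv Y/\eta=Y_1+\ii Y_2\,,\qquad Y_1\ \text{forward}.
\end{equation}

This has three consequences. First, $\re(\hat Y,X_0)=(Y_1,X_0)>0$ for all real $x_0$. The integral $K$ in eq.~\eqref{eq:K} is thus holomorphic, and so is $\Phi/H=2\ii\bb\eta K$. Equation \eqref{eq:dPhi} extends from the real sphere by the identity theorem.

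Second, $H(\hat Y)=H(Y_1)-H(Y_2)+\ii(Y_1,Y_2)$. If this is real, $Y_2$ is orthogonal to a forward vector, so that $H(Y_2)\le0$ and $H(\hat Y)>0$. Thus, $H(\hat Y)\notin(-\infty,0]$. Since also $\re M_{jj}(\hat Y)>0$, the $L_{jk}$ are holomorphic.

Third, $\phi>0$ implies $|K(\hat Y)|\le K(Y_1)$. Volumes of hyperbolic tetrahedra are bounded, so $K(Y_1)\le C/H(Y_1)$ by eq.~\eqref{eq:KV}. Now let $u,\bar v\in T$, with $u$ at a distance $\epsilon$ from a massless corner $u_i$. Within $T$, $H$ is bounded below by a multiple of the distance to the corner. As the angle at the corner is less than $\pi$, the midpoint of $u$ and $\bar v$ obeys $H(Y_1)\ge C'(\epsilon+|\bar v-u_i|)$. Integrating in eq.~\eqref{eq:F} along a great circle into the interior of $T$, we find $F=O(\log\epsilon)$. An arc of radius $\epsilon$ around the corner therefore contributes $O(\epsilon\log\epsilon)\to0$.

\section{Twelve-point ladders}
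\label{app:ladders}

In this appendix, we derive eq.~\eqref{eq:ladder} and determine the letters of its two factors.

\paragraph{The first $\ell$ loops.}
We claim that the first $\ell-1$ integrations, together with the two outer propagators of the $\ell$-th point $X$, give $\int[d^2\alpha]\,2\varrho_\ell/(Y,X)^3$. This holds for $\ell=1$ with $\varrho_1=1$. Integrating it against the next propagator gives $\int[d^2\alpha]\,\varrho_\ell/(H\,(Y,X))$. Combining the result with $(X_1,X)$ and $(X_3,X)$ by two further Feynman parameters only increases $\alpha_1$ and $\alpha_3$. In the variables
\begin{equation}
t_1=1+\frac{\alpha_1x_{13}^2}{\alpha_2x_{23}^2}\,,\qquad t_3=1+\frac{\alpha_3x_{13}^2}{\alpha_2x_{12}^2}\,,
\end{equation}
for which $t_1t_3-1=x_{13}^2H/(x_{12}^2x_{23}^2\alpha_2^2)$, the claim thus follows with
\begin{equation}
\varrho_{\ell+1}=\int_1^{t_1}\frac{dt_1'}{t_1'}\int_1^{t_3}\frac{dt_3'}{t_3'-1/t_1'}\,\varrho_\ell(t_1',t_3')\,.
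\end{equation}
By the rule \eqref{eq:rule}, both integrations preserve the alphabet $\{t_1,t_3,t_1-1,t_3-1,t_1t_3-1\}$; cf.\ ref.~\cite{Brown09}. So $\varrho_\ell$ has weight $2\ell-2$, and its letters are $H$ and linear forms in the $\alpha_i$ with non-negative coefficients.

\paragraph{The last $\ell'$ loops.}
These replace $\phi$ in eq.~\eqref{eq:K} by the $\ell'$-loop four-point ladder \cite{UD}. It has the form $\phi(x)=2P(z)/(\bb|\vec\eta|)$ with $z=\xi-\ii|\vec\eta|$. Here $P$ is a single-valued MPL \cite{Brown04} of weight $2\ell'$ with singular points $b_j$, and $P(\bar z)=-P(z)$. The integral over the direction of $\vec\eta$ is elementary and gives two terms, which combine into one integral over the $z$-plane. We recover eq.~\eqref{eq:KV}, with $V$ replaced by the Poisson integral
\begin{equation}
V[P]=\int_{\mathbb C}\frac{d^2z}\pi\frac{H\,P(z)}{M(z,\bar z)^2}\,.
\end{equation}
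This proves eq.~\eqref{eq:ladder} with $\Phi_{\ell'}=4\ii V[P]$.

To find the letters of $V[P]$, we embed it in a triangular system, in the spirit of ref.~\cite{Aomoto}. For any single-valued MPL $P$ with singular points $b_j$, we write
\begin{equation}
\partial_zP=\sum_l\frac{D_lP}{z-b_l}\,,\qquad\partial_{\bar z}P=\sum_l\frac{\bar D_lP}{\bar z-b_l}\,.
\end{equation}
The operators $D_l,\bar D_l$ lower the weight, and $\sum_lD_l=\sum_l\bar D_l=0$ by regularity at infinity. With $\zeta=z-b_j$ and $\zeta'=\bar z-b_k$, we define
\begin{equation}
U_{jk}[P]=\int_{\mathbb C}\frac{d^2z}\pi\frac{M_{jk}\,P}{M(z,\bar z)\,\zeta\zeta'}\,.
\end{equation}
This diverges for $j=k$. We therefore multiply $P$ by $\prod_l|z-b_l|^{2\kappa_l}$ with $(\kappa_4,\kappa_5,\kappa_6)=(1,1,-2)\kappa$, and define the contribution near each $b_l$ by analytic continuation in $\kappa$. This shifts $D_l$ and $\bar D_l$ by $\kappa_l$, and we can integrate by parts without boundary terms.

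Let us expand $M=\mathsf a+\mathsf b\zeta+\mathsf c\zeta'+\mathsf d\zeta\zeta'$, so that $\mathsf a=M_{jk}$ and $H=\mathsf{ad}-\mathsf{bc}$. With $d$ acting on $Y$, direct differentiation gives
\begin{align}
\frac H{M^2}={}&-\partial_z\frac{\mathsf a+\mathsf b\zeta}{M\zeta'}=-\partial_{\bar z}\frac{\mathsf a+\mathsf c\zeta'}{M\zeta}\,,\label{eq:id1}\\
d\frac{\mathsf a}{M\zeta\zeta'}={}&\frac H{M^2}\,\dl\frac{\mathsf{bc}}H-\partial_z\frac{\mathsf a}{M\zeta'}\,\dl\frac{\mathsf a}{\mathsf b}\nonumber\\
&-\partial_{\bar z}\frac{\mathsf a}{M\zeta}\,\dl\frac{\mathsf a}{\mathsf c}\,.\label{eq:id2}
\end{align}
Integrating eq.~\eqref{eq:id1} by parts and using $\sum_lD_l=\sum_l\bar D_l=0$, we obtain
\begin{equation}\label{eq:VU}
V[P]=\sum_lU_{lk}[D_lP]=\sum_lU_{jl}[\bar D_lP]
\end{equation}
for all $j,k$. In eq.~\eqref{eq:id2}, we use that $(M_{lk}-\mathsf a)/\mathsf b$ is constant, so that $\mathsf a\,\dl(\mathsf a/\mathsf b)=M_{lk}\,\dl(M_{lk}/\mathsf b)$, and likewise for $\mathsf c$. The letters $\mathsf b$ and $\mathsf c$ then cancel by eq.~\eqref{eq:VU}, leaving
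\begin{multline}\label{eq:dU}
dU_{jk}[P]=\sum_lU_{lk}[D_lP]\,\dl M_{lk}\\+\sum_lU_{jl}[\bar D_lP]\,\dl M_{jl}-V[P]\,\dl H\,.
\end{multline}

For $P$ of weight $n$, we assign the degree $n+m+1$ to the coefficient of $\kappa^m$ in $U_{jk}[P]$. Coefficients of negative degree vanish, since $P$ grows at most like $\log^n|z-b_l|$. Equation \eqref{eq:dU} lowers the degree by one, and eq.~\eqref{eq:VU} expresses $V[P]$ at $\kappa=0$ through coefficients of degree $n$. Hence, $V[P]$ is a combination of iterated integrals of length at most $n$ in the letters $M_{jk}$ and $H$, with constant coefficients. These are MPLs, as the letters are those of six points on a line, namely the $b_j$ and the zeros of $M(\,\cdot\,,b_k)$.

As a check, eq.~\eqref{eq:dU} gives $U_{jk}[1]=L_{jk}$ for $j\neq k$, both sides vanishing at $M_{jk}=0$. Together with eq.~\eqref{eq:VU}, it also gives $dV[P]=\sum_{j,k}U_{jk}[\bar D_kD_jP]\,\dl M_{jk}$. For the one-loop box, $\bar D_kD_jP=\varepsilon_{jk}/(4\ii)$, and we recover eq.~\eqref{eq:dPhi} independently of App.~\ref{app:volume}.

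\paragraph{Stokes' theorem.}
The argument of App.~\ref{app:tube} shows that $\Phi_{\ell'}/H$ is holomorphic. For $u$ and $\bar v$ in the interior of $T$, eq.~\eqref{eq:mid} gives $\re\alpha_i(\hat Y)>0$. No letter of $\varrho_\ell$ vanishes on this convex set, so $\varrho_\ell$ is holomorphic as well, and eq.~\eqref{eq:F} defines a primitive if we take $\bar v_*$ inside $T$. On the edges, $\varrho_\ell$ has only logarithmic singularities, which are integrable in $v$. The iterated integral $W$ therefore extends continuously to $\partial T$, apart from finitely many points where it grows like a power of a logarithm. These points do not contribute, and eq.~\eqref{eq:onefold} holds with $\Phi\to\varrho_\ell\Phi_{\ell'}$. Where $\sigma$ coincides with some $s_a$, eq.~\eqref{eq:rule} is applied with the usual shuffle regularization.

\section{Pentabox and double pentagon}
\label{app:penta}

In this appendix, we treat additional propagators. We write $\langle\mathcal R\rangle=\int d^4x\,\mathcal R(X)/\pi^2$ and use the box expansion \cite{BCF,BCHT}. For a finite conformal integrand with generic simple propagators, it states that
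\begin{equation}\label{eq:boxes}
\langle\mathcal R\rangle=\sum_{\rm boxes}\tfrac12\big[\rho(Z_+)+\rho(Z_-)\big]\,\mathrm{Box}\,.
\end{equation}
Here $\rho$ is $\mathcal R$ with the four propagators of the box removed, and $Z_\pm$ are the two null vectors orthogonal to these four.

\paragraph{Pentabox.}
Integrating out the first loop as in Sec.~\ref{sec:setup} gives
\begin{equation}
I_{\rm pb}=\int\frac{[d^2\alpha]}H\Big\langle\frac{g}{(Y,X)}\Big\rangle\,,\quad g=\frac{(N,X)}{\prod_{l=4}^7(X_l,X)}\,.
\end{equation}
The box without $Y$ yields the second line of eq.~\eqref{eq:pb}. For the box without $X_l$, we use the frame of the other three points. There, $Z_+$ has $p=q=r=0$ and $\vec\eta=(1-u^2,\ii+\ii u^2,-2u)$, which is null and orthogonal to eq.~\eqref{eq:uv}. The vector $Z_-$ follows from $u\to v$, $\ii\to-\ii$. Thus,
\begin{equation}\label{eq:f}
\rho(Z_+)=f_l(u)\equiv\frac{(N,Z_+)}{(X_l,Z_+)}
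\end{equation}
depends \emph{only on $u$}, and $\rho(Z_-)$ is its complex conjugate on the real sphere. We can hence apply Stokes' theorem to $f_lF\,du$. The two poles of $f_l$ are the antipodal directions $\pm\vec\eta_l$, so at most one of them lies in $T$. Its residue is proportional to $F(u,\bar u)$ at the pole, which vanishes for our choice of $v_*$. This proves eq.~\eqref{eq:pb}.

\paragraph{Double pentagon.}
We now add a point $X_8$ and a numerator to the first loop, let $i$ run over $\{1,2,3,8\}$, and take $m_i>0$ for the moment. Let $\Pi$ be the span of the $X_i$. Its orthogonal complement is spanned by two complex null vectors, which we normalize to $(Q,Q')=2$. Numerators in $\Pi$ lead back to pentaboxes, so it suffices to consider $(Q,X_0)$. For it, the first loop evaluates to $\int[d^3\alpha]\,(Q,X)/(H\,(Y,X)^2)$. We proceed in three steps.

First, we reduce the tetrahedron of Feynman parameters to its faces. Let $\sum_ia_i(X)X_i$ be the projection of the null vector $X$ to $\Pi$. Its square is $-(Q,X)(Q',X)$, and therefore
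\begin{equation}\label{eq:total}
\frac{(Q,X)(Q',X)}{H\,(Y,X)^2}=\frac1{H^2}+\sum_i\partial_{\alpha_i}\frac{a_i(X)}{H\,(Y,X)}\,.
\end{equation}
We restrict to the open set of kinematics where $\re(Q',X_l)>0$ for $l=4,\dots,7$. We multiply eq.~\eqref{eq:total} by $g/(Q_t,X)$, where $Q_t=Q'+tY_0$ with $Y_0\in\Pi$ forward, and integrate over $x$ and $\alpha$. This converges for large $t$. The Feynman-parameter representations continue the resulting identity to all $t>0$, because all Gram entries are positive or have positive real part, apart from $(X_l,X_l)=0$.

At $t=0$, there is one new singular region. In it, the Feynman parameters of $Q_t$, $Y$ and $X_l$ scale as $1$, $\epsilon$ and $\epsilon^2$, and the Feynman polynomial scales as $\epsilon^2$. On the right-hand side, it contributes $\epsilon^9/\epsilon^8\to0$. On the left-hand side, we write $(Q',X)/(Q_t,X)=1-t(Y_0,X)/(Q_t,X)$. The coefficient of $t$ scales as $\epsilon^{10}/\epsilon^{10}$ and diverges at most logarithmically. The limit $t\to0$ thus gives
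\begin{multline}\label{eq:dp}
I_{\rm dp}=\mathrm{Box}_{1238}\Big\langle\frac g{(Q',X)}\Big\rangle\\
-\sum_i\int_{\alpha_i=0}\frac{[d^2\alpha]}H\Big\langle\frac{g\,a_i(X)}{(Q',X)(Y,X)}\Big\rangle\,,
\end{multline}
with the brackets defined by Feynman parameters.

Second, we insert eq.~\eqref{eq:boxes}. The first line of eq.~\eqref{eq:dp} becomes a sum of products of boxes. So do the terms in the second line whose box does not contain $Y$, since $\int[d^2\alpha]/(H\,(Y,Z_\pm))$ is a box itself. Every other box contains $Y$ and three null vectors that are pairwise non-orthogonal. A complex conformal transformation brings these to the frame of Sec.~\ref{sec:setup}, where eq.~\eqref{eq:dPhi} holds by analytic continuation. The term is then of the form \eqref{eq:sphere}, with an additional rational function of $u$ alone or of $v$ alone.

If the three null vectors are among the $X_l$, the curve is one of the $4\times4$ double-box curves. If one of them is $Q'$, say in the role of $X_5$, then $M_{55}=(Y,Q')=0$. By eq.~\eqref{eq:ids}, the coefficient of $\log M_{55}$ in eq.~\eqref{eq:dPhi} vanishes linearly in this limit, so this letter drops out. Moreover, $H$ factorizes by eq.~\eqref{eq:det}, so $y$ is rational and the term will give MPLs.

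To apply Stokes' theorem, we take the four massive $X_i$ close to one generic forward vector. Each face then lies in a small bidisc in $(u,v)$ on which the whole integrand is holomorphic, and eq.~\eqref{eq:F} provides a primitive. For the terms with a rational function of $v$, we exchange the roles of $u$ and $v$. As in Sec.~\ref{sec:results}, every term becomes an iterated integral along the edges. This proves the claim on an open set of massive kinematics.

Third, we remove the masses. The integral $I_{\rm dp}$ is analytic for $m_i>0$ and continuous at $m_i=0$. Continuing our expression along a generic path in kinematic space only deforms its contours. The curve, the kernels and the marked points of a given term depend on the $X_i$ only through the flag formed by $\Pi$, the span of a face and the span of an edge, up to a normalization. Any such flag of Lorentzian subspaces can be spanned by null vectors, so it is still generic at a generic massless configuration. Hence, none of these data degenerate as $m_i\to0$. Only the end points of the contours run into marked points, where the integrals converge as in eq.~\eqref{eq:result}. The limit can thus be taken term by term, which completes the proof.

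\end{document}
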